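\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\V{{\mathbb V}}
\def\D{{\mathbb D}}
\def\M{{\mathbf M}}
\def\Ch{{\mathscr C}}
\def\Cy{{\mathcal Z}}

\title{Steenrod squares on Chow varieties and the stable range in Lawson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawson proved that the Chow variety of cycles of degree $d$ and
codimension $q$ in $\P^n$ carries the homology of the stable cycle
space up to dimension $2d$. For divisors the true range has order
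$d^n$, and integral cycles of comparable volume reach the order
$d^{n/q}$ in every codimension. We prove that for $q\geq 2$ the range
for Chow varieties is at most quadratic in $d$, however large $n$ is.
It is also $O(d^{2n/(n+q-1)})$, which is of smaller order than
$d^{n/q}$ for cycles of dimension at least two. The reason is that
$Sq^3$ of the fundamental class is nilpotent of small order. We also
settle the complex version of a question of Guth: complex algebraic
cycles of positive dimension realize all minimax volumes of mod 2
classes up to a constant only in codimension one.
\end{abstract}

\section{Introduction}
Effective algebraic cycles minimize volume in their homology classes,
and one may ask how much of the topology of the space of all cycles
can be seen on these minima. Fix $1\leq k<n$, put $q=n-k$, and let
$\Ch_d$ be the Chow variety of effective $k$-cycles of degree $d$ in
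the complex projective space $\P^n$. Adding a fixed $k$-plane embeds
$\Ch_d$ in $\Ch_{d+1}$. Lawson (see \cite{L}) proved that the limit
$\Ch_\infty$ has the homotopy type of a component of the space of all
integral $2k$-cycles, so that
$$\Ch_\infty\simeq K(\Z,2)\times K(\Z,4)\times\cdots\times K(\Z,2q).$$
He also proved that the inclusion of $\Ch_d$ has a right homotopy
inverse through dimension $2d$. Let $s(d)$ be the largest integer such
that
$$H_j(\Ch_d;\Z_2)\longrightarrow H_j(\Ch_\infty;\Z_2)$$
is surjective for all $j\leq s(d)$. We call $s(d)$ the stable range.
Lawson's theorem gives $s(d)\geq 2d$. For divisors this is far from
the truth, since $\Ch_d$ is then a projective space and
$s(d)=2\binom{n+d}{n}-1$. For later work on the homotopy and homology
of Chow varieties we refer to \cite{Hu} and \cite{CH}.

A parallel problem in metric geometry was studied by Gromov and Guth
(see \cite{Gr}, \cite{Gu}). The minimax volume $\V(\alpha)$ of a
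cohomology class $\alpha$ of the space of cycles in a ball is the
infimum, over all families of cycles on which $\alpha$ is nonzero, of
the largest volume in the family. If $\D(\alpha)$ is the least degree
in which algebraic cycles detect $\alpha$, then $\V(\alpha)$ is at
most a constant times $\D(\alpha)$. Guth asked whether conversely
\begin{equation}\label{question}
\D(\alpha)\leq \mbox{const}\cdot\V(\alpha),
\end{equation}
as the principle that algebraic objects are efficient would suggest.
He stated the question for real algebraic cycles and mod 2 cycles. For
integral cycles the algebraic families to be used are the complex
ones, as in \cite[Appendix 2]{Gu}, and this is the case which concerns
us. Complex hypersurfaces do satisfy (\ref{question}). We will see
that integral cycles of volume $O(d)$ detect all mod 2 classes of
dimension up to $d^{n/q}$. So (\ref{question}) predicts that $s(d)$
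has order at least $d^{n/q}$, which is correct for divisors and for
zero-cycles.

In this paper we show that this prediction fails. Let $\iota$ be the
mod 2 fundamental class of the cycle space, of dimension $2q$. For
$q\geq 2$ no power of $Sq^3\iota$ vanishes on $\Ch_\infty$. Our main
result, Theorem \ref{nilpotence}, says that
$$(Sq^3\iota)^M=0 \mbox{ on } \Ch_d \quad\mbox{ for }\quad
M\geq\min\left\{\frac{d(d+1)}{2},\ A\,d^{\frac{2n}{n+q-1}}\right\},$$
where $A$ depends only on $n$. Hence in a fixed codimension $q\geq 2$
the stable range is at most quadratic in $d$, uniformly in $n$, and
its order is smaller than $d^{n/q}$ whenever $k\geq 2$. We do not
determine the exact order of $s(d)$, and we do not know whether it is
linear. A second and simpler obstruction applies to curves as well. It
gives Theorem \ref{answer}: the inequality (\ref{question}) holds for
all mod 2 classes if and only if $q=1$.

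The proof starts from the observation of Atiyah and Hirzebruch (see
\cite{AH2}) that $Sq^3$ kills the class of an analytic cycle on a
complex manifold. The Chow variety is singular, and $Sq^3\iota$ need
not vanish on it. We show that it does vanish on any family in which
the reduced degree and the geometric genus of a curve section are
constant. This cuts $\Ch_d$ into $d(d+1)/2$ pieces, and the
Lusternik-Schnirelmann argument gives the first bound. For the second
bound we use the fact that $\iota$ can be computed near any one point.
A component of large genus lies on a variety of small degree and of
one more dimension. It therefore misses most points of a general
sequence, and near such a point its genus need not be counted.

\section{The fundamental class}
Homology and cohomology have coefficients in $\Z_2$. We write
$a\lesssim b$ if $a/b$ is bounded by a constant depending only on the
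dimension of the ambient space. The support of a cycle $Z$ is denoted
by $|Z|$. For semialgebraic sets we refer to \cite{BCR}, and for
continuous families of analytic cycles to \cite{Ba} and \cite{L}.

\begin{definition}
Let $\Cy(l,N)$ be the space of integral $l$-cycles in the unit ball of
$\R^N$ relative to its boundary, with the flat topology. By Almgren's
theorem (see \cite{Al}) it has the weak homotopy type of $K(\Z,N-l)$.
The fundamental class $\iota\in H^{N-l}(\Cy(l,N))$ assigns to an
$(N-l)$-cycle of $\Cy(l,N)$ the mod 2 degree of the relative $N$-cycle
obtained by gluing its members (see \cite[Section 1]{Gu}). We use the
same letter for the pullback of $\iota$ to the parameter space of any
family of cycles.
\end{definition}

Let $m=N-l$ and let $P:\R^N\to\R^m$ be a linear surjection. The fibers
of $P$ form a family parametrized by $S^m=\R^m\cup\{\infty\}$, which
generates $\pi_m\Cy(l,N)$. By the Dold-Thom theorem (see \cite{DT})
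its additive extension
$$SP^\infty(S^m)\longrightarrow\Cy(l,N)$$
is a weak homotopy equivalence. We call it the standard map.

Choose $\C^n\subset\P^n$ so that the $k$-plane which defines
$\Ch_\infty$ lies at infinity. Restriction to the unit ball is a
continuous map $\Ch_\infty\to\Cy(2k,2n)$, and it takes $\Ch_d$ to
cycles of mass $\lesssim d$.

\begin{proposition}\label{injective}
The map $H^*(\Cy(2k,2n))\to H^*(\Ch_\infty)$ is injective. If
$q\geq 2$, no power of $Sq^3\iota$ vanishes on $\Ch_\infty$.
\end{proposition}

\begin{proof}
Joining with a $(k-1)$-plane contained in the fixed $k$-plane gives a
map $SP^\infty(\P^q)\to\Ch_\infty$. Its composition with the
restriction to the ball is the map $SP^\infty(\P^q)\to
SP^\infty(S^{2q})$ followed by the standard map. By the Dold-Thom
theorem the former has a homotopy section, and this gives the
injectivity. By Serre's theorem (see \cite{Se}), $H^*(K(\Z,m))$ is a
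polynomial ring for $m\geq 2$, and $Sq^3\iota$ is one of its
generators for $m\geq 4$.
\end{proof}

A family of cycles in $\C^n$ can be restricted to any ball, which we
then rescale to the unit ball. Moving or shrinking the ball is a
homotopy. So $\iota$ can be computed in any ball, and the center may
depend continuously on the parameter.

\begin{lemma}\label{missing}
The class $\iota$ vanishes on
$\{(Z,x)\in\Ch_d\times\C^n \mid x\notin|Z|\}$.
\end{lemma}

\begin{proof}
Since the coefficients form a field, it is enough to consider compact
subsets. On a compact subset we compute $\iota$ in the ball of a fixed
small radius about $x$, and there all the cycles are zero.
\end{proof}

The next lemma is a local form of the scaling argument which Lawson
calls holomorphic taffy.

\begin{lemma}\label{slice}
Let $Z_t$, $t\in T$, be a continuous family in $\Ch_d$ with $T$
compact. Let $\Lambda\subset\C^n$ be an affine $(q+1)$-plane through a
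point $x$, and suppose that each $Z_t$ meets $\Lambda$ properly near
$x$. Then in a small ball about $x$ in $\Lambda$ the one-dimensional
cycles $C_t=Z_t\cdot\Lambda$ form a continuous family, and the two
families have the same class $\iota\in H^{2q}(T)$.
\end{lemma}

\begin{proof}
Write $\C^n=\Lambda\times\C^{k-1}$ with coordinates $(z,w)$ and with
$x$ as the origin. For $0<\epsilon\leq 1$ let $Z_t^\epsilon$ be the
inverse image of $Z_t$ under $(z,w)\mapsto(z,\epsilon w)$, and let
$Z_t^0=C_t\times\C^{k-1}$. Given $t_0$, choose a linear coordinate $y$
on $\Lambda$ such that $|Z_{t_0}|\cap\{y=0,\,w=0\}$ is finite near
$x$. In a suitable polydisc about $x$, the cycles $Z_t$ with $t$ near
$t_0$ are branched coverings of the $(y,w)$-polydisc, all of the same
degree $a$. They are described by a continuous map
$\gamma(t,y,w)\in SP^a(\C^q)$, holomorphic in $(y,w)$. The cycle
$Z_t^\epsilon$ is described by $\gamma(t,y,\epsilon w)$, also when
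$\epsilon=0$. Since $T$ is compact, $Z_t^\epsilon$ is continuous in
$(t,\epsilon)\in T\times[0,1]$ in a fixed ball about $x$. Finally,
taking the product with $\C^{k-1}$ does not change the degree of a
glued cycle.
\end{proof}

\begin{definition}
Let $T$ be a closed smooth manifold, $U\subset\C^{q+1}$ an open ball
and $C_t$, $t\in T$, a continuous family of one-dimensional analytic
cycles in $U$. A parametrization of this family consists of the
following data.
\begin{enumerate}
\item A topological manifold $E$ with a map $p:E\to T$, covered by
charts over $T$ which are open subsets of $T\times\C$, such that the
transition maps are holomorphic in the second variable.
\item A continuous map $\varphi:E\to U$, holomorphic on each fiber
$E_t$, such that $\nu=(p,\varphi):E\to T\times U$ is proper.
\item A locally constant function $\mu:E\to\Z$ such that
$C_t=\varphi_*(\mu[E_t])$ for all $t$.
\end{enumerate}
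\end{definition}

\begin{lemma}\label{wu}
If a family has a parametrization, then $Sq^3\iota=0$ in $H^*(T)$.
\end{lemma}

\begin{proof}
Consider the Gysin image $\nu_*(\mu)\in H^{2q}(T\times U)=H^{2q}(T)$.
Its value on a $2q$-cycle $\sigma$ of $T$ is the degree of $\varphi$,
weighted by $\mu$, on the part of $E$ over $\sigma$. This is the
degree of the glued cycle, so $\iota=\nu_*(\mu)$.

Let $\tau$ be the complex line bundle on $E$ tangent to the fibers of
$p$. The normal bundle of the diagonal in $E\times_TE$ is $\tau$, and
the normal bundle of $E\times_TE$ in $E\times E$ is the pullback of
the tangent bundle of $T$. Thus the total Stiefel-Whitney class of $E$
is $w(\tau)\,p^*w(T)$. The Wu formula for the proper map $\nu$ (see
\cite{AH1}) gives
$$Sq(\nu_*\mu)=\nu_*\big(\mu\cdot\nu^*w(T\times U)\cdot w(E)^{-1}\big)
=\nu_*\big(\mu\cdot w(\tau)^{-1}\big).$$
Since $\tau$ is complex, the right side has no term of odd dimension.
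\end{proof}

\section{The genus of a cycle}
\begin{definition}
Let $C=\sum m_iC_i$ be an effective one-cycle in a projective space,
where the $C_i$ are distinct irreducible curves of geometric genus
$g_i$. We put
$$r(C)=\sum\deg C_i,\qquad b(C)=\sum m_i(\deg C_i+g_i-1).$$
Let $\widetilde C$ be the normalization of $|C|$, with each component
labelled by its multiplicity. We say that $\widetilde{C^j}$ converges
to $\widetilde C$ if for large $j$ there are label preserving
diffeomorphisms $\widetilde C\to\widetilde{C^j}$ under which the
complex structures and the maps to the projective space converge in
the $C^\infty$ topology.
\end{definition}

Note that $b$ is additive. The following lemma plays the role of
Teissier's criterion for simultaneous normalization (see \cite{Te}).
We need it for families which are neither flat nor reduced.

\begin{lemma}\label{normalization}
Suppose that a sequence of one-cycles $C^j$ converges to $C$. Then
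$r(C^j)\geq r(C)$ and $b(C^j)\geq b(C)$ for large $j$. If both are
equalities for all large $j$, then $\widetilde{C^j}$ converges to
$\widetilde C$.
\end{lemma}

\begin{proof}
It is enough to show that every subsequence has a further subsequence
with these properties. So we may assume that $C^j=\sum_i m_iC^j_i$,
where the number of components, the multiplicities $m_i$, the degrees
$d_i$ and the geometric genera $g_i$ do not depend on $j$. The moduli
spaces of stable maps are compact (see \cite{FP}), so we may also
assume that the normalization of $C^j_i$ converges to a stable map
$h_i$ from a connected nodal curve $D_i$ of arithmetic genus $g_i$.
Then $C=\sum m_ih_{i*}[D_i]$. Hence $r(C)\leq\sum d_i=r(C^j)$, with
equality only if the cycle $\sum h_{i*}[D_i]$ is reduced.

Let $D_{i,1},\dots,D_{i,l}$ be the normalizations of the components of
$D_i$ which are not contracted. We have $l\geq 1$ and
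$\sum_a g(D_{i,a})\leq g_i$. If $D_{i,a}$ maps with degree $\delta$
onto a curve of geometric genus $g$, the Hurwitz formula gives
$\delta(g-1)\leq g(D_{i,a})-1$. Therefore
$$b(h_{i*}[D_i])\leq d_i+\sum_{a=1}^l\big(g(D_{i,a})-1\big)
\leq d_i+g_i-1,$$
and so $b(C)\leq b(C^j)$.

If equality holds here, then for each $i$ we have $l=1$ and
$g(D_{i,1})=g_i$. The dual graph of $D_i$ is then a tree, and all the
other components are rational and contracted. By stability there are
no such components, so $D_i$ is smooth. If moreover $r(C)=r(C^j)$, the
$h_i$ are birational onto distinct curves, and they form the
normalization of $|C|$. Convergence of stable maps to a map with
smooth domain is convergence in the $C^\infty$ topology.
\end{proof}

\begin{definition}
For an effective $k$-cycle $Z$ in $\P^n$ let $r(Z)=\deg|Z|$, and let
$b(Z)$ be the maximum of $b(Z\cdot\Lambda)$ over all $(q+1)$-planes
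$\Lambda$ which meet $Z$ properly. Put
$$f(Z)=r(Z)+b(Z).$$
We say that $\Lambda$ is good for $Z$ if it meets $Z$ properly,
$r(Z\cdot\Lambda)=r(Z)$ and $b(Z\cdot\Lambda)=b(Z)$. For $k=1$ the
only plane is $\Lambda=\P^n$, and it is good.
\end{definition}

\begin{lemma}\label{semicontinuous}
The functions $r$ and $b$ on $\Ch_d$ are constructible and lower
semicontinuous, and $1\leq f\leq d(d+1)/2$ for $d\geq 1$. The planes
which are not good for a given $Z$ lie in a proper subvariety of the
Grassmannian.
\end{lemma}

\begin{proof}
The irreducible curves of given degree and geometric genus are the
images of the members of an algebraic family of stable maps. So by
Chevalley's theorem $r$ and $b$ are constructible on one-cycles. The
pairs $(Z,\Lambda)$ which meet properly form a Zariski open set, on
which $Z\cdot\Lambda$ is continuous and has an algebraic graph. By
Lemma \ref{normalization}, $r(Z\cdot\Lambda)$ and $b(Z\cdot\Lambda)$
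are constructible and lower semicontinuous on this set. The same then
holds for their maxima over $\Lambda$, which are $r(Z)$ and $b(Z)$.
For fixed $Z$ each maximum is attained on a nonempty open
constructible set, hence outside a proper subvariety. Finally, an
irreducible curve of degree $\delta$ has genus at most
$(\delta-1)(\delta-2)/2$, so $0\leq b\leq d(d-1)/2$.
\end{proof}

We next show, in the spirit of Halphen's theorem on space curves, that
a variety of large genus lies on a bigger variety of small degree. We
use a theorem of Walsh \cite[Theorem 1.3]{W}, which refines a result
of Chardin and Philippon (see \cite{CP}): an irreducible variety
$V\subset\C^n$ of codimension $q$ is an irreducible component of the
zero set of $q$ polynomials the product of whose degrees is
$\lesssim\deg V$. The interpolation statement in the proof below is
also of the kind studied in \cite{CP}.

\begin{lemma}\label{halphen}
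Let $V\subset\P^n$ be irreducible of dimension $k$ and degree
$\delta$. There is an integer $e\geq 1$ such that
$f(V)\lesssim\delta e$ and $V$ lies on a variety of dimension $k+1$
and degree $\lesssim\delta/e$.
\end{lemma}

\begin{proof}
In an affine chart which meets $V$, take polynomials $F_1,\dots,F_q$
as in Walsh's theorem, of degrees $e_1\leq\dots\leq e_q=e$. Let $W$ be
a component of the zero set of $F_1,\dots,F_{q-1}$ which contains $V$.
Then $\dim W\geq k+1$, and equality holds because $V$ is a component
of $W\cap\{F_q=0\}$. By B\'ezout's inequality
$\deg W\leq e_1\cdots e_{q-1}\lesssim\delta/e$.

A general $(q+1)$-plane cuts $V$ in an irreducible curve $C$. A
general hyperplane section $\Gamma$ of $C$ consists of $\delta$ points
of an affine space $\C^q$, and they are isolated common zeros of the
restrictions of the $F_i$ to $\C^q$. On $\C^q$ write
$$F_i(y)-F_i(x)=\sum_jF_{ij}(x,y)(y_j-x_j)$$
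with $\deg F_{ij}<e$, and let $\Delta=\det(F_{ij})$. For $p\in\Gamma$
the Grothendieck residue
$$H_p(x)=\mathrm{Res}_{y=p}
\frac{\Delta(x,y)\,dy_1\cdots dy_q}{F_1(y)\cdots F_q(y)}$$
is a polynomial of degree at most $q(e-1)$. The transformation law for
residues (see \cite[Chapter 5]{GH}) gives $H_p(p)=1$. If $p'$ is
another point of $\Gamma$, then by Cramer's rule each
$(y_j-p'_j)\Delta(p',y)$ lies in the ideal of the $F_i(y)$. Some
$y_j-p'_j$ is a unit at $p$, so $H_p(p')=0$.

Thus the Hilbert function of $\Gamma$ satisfies $h_\Gamma(a)=\delta$
for $a\geq q(e-1)$. By Castelnuovo's inequality the arithmetic genus
of $C$ is at most
$$\sum_{a\geq 1}(\delta-h_\Gamma(a))\leq q(e-1)\delta.$$
Hence $f(V)=2\delta+g(\widetilde C)-1\lesssim\delta e$.
\end{proof}

\begin{corollary}\label{split}
Let $\rho\geq 1$. Every $Z\in\Ch_d$ is a sum $Z'+Z''$ of effective
cycles such that $f(Z')\lesssim d^2/\rho$ and $|Z''|$ lies in the
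support of an effective $(k+1)$-cycle of degree at most $\rho$.
\end{corollary}

\begin{proof}
Let $Z=\sum m_iV_i$ and $\delta_i=\deg V_i$. By Lemma \ref{halphen},
$f(V_i)\leq c\,\delta_ie_i$ and $V_i\subset W_i$ with
$\deg W_i\leq c\,\delta_i/e_i$, where $c$ depends only on $n$. Put
$m_iV_i$ in $Z''$ if $e_i\geq cd/\rho$, and in $Z'$ otherwise. The
$W_i$ belonging to $Z''$ have total degree at most
$\sum\delta_i\rho/d\leq\rho$. Since $r$ is subadditive and $b$ is
additive, $f(Z')\leq c^2d^2/\rho$.
\end{proof}

\begin{lemma}\label{points}
Let $x_1,x_2,\dots$ be points of $\C^n$ whose coordinates are
algebraically independent over $\Q$. An effective cycle of codimension
$j\geq 1$ and degree at most $\rho$, where $\rho\geq 1$, lies on a
hypersurface of degree $\lceil n\rho^{1/j}\rceil$. Its support
contains $\lesssim\rho^{n/j}$ of the points $x_i$.
\end{lemma}

\begin{proof}
By Chardin's bound (see \cite{Ch}), the Hilbert function of the
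support in degree $a$ is at most $\rho\binom{a+n-j}{n-j}$. This is
less than $\binom{a+n}{n}$ when $a\geq n\rho^{1/j}$. No hypersurface
of degree $a$ contains $\binom{a+n}{n}$ of the points, because the
interpolation determinant is a nonzero polynomial with integer
coefficients.
\end{proof}

\section{Nilpotence}
The next proposition says that $Sq^3\iota$ vanishes on a family if $f$
is constant on a part of the cycle which accounts for the whole cycle
near one point. This part does not have to be unique.

\begin{proposition}\label{vanishing}
Let $Y\subset\Ch_d$ be a semialgebraic set and let $x_0\in\C^n$.
Suppose that there are a metrizable space $S$ and two continuous
families of effective cycles $Z'_\xi$, $Z''_\xi$, $\xi\in S$, such
that
\begin{enumerate}
\item $\xi\mapsto Z'_\xi+Z''_\xi$ is a proper map from $S$ onto $Y$;
\item $f(Z'_\xi)$ is locally constant on $S$;
\item $x_0\notin|Z''_\xi|$ for all $\xi$.
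\end{enumerate}
Then $Sq^3\iota$ vanishes on $Y$.
\end{proposition}

\begin{proof}
By Thom's theorem (see \cite{Th}), every class in $H_{2q+3}(Y)$ is
represented by a map $t\mapsto Z_t$ from a closed smooth manifold $T$
of dimension $2q+3$. After triangulating $T$ and making a simplicial
approximation, we may assume that $T$ and this map are semialgebraic.
We have to show that $Sq^3\iota=0$ in $H^*(T)$. We replace $S$ by its
pullback to $T$, which is compact. Then there is a ball $O$ about
$x_0$ which is disjoint from all the $|Z''_\xi|$. Thus $Z_t=Z'_\xi$ in
$O$ for every $\xi$ over $t$. Since $r$ and $b$ are lower
semicontinuous, condition 2 implies that both $r(Z'_\xi)$ and
$b(Z'_\xi)$ are locally constant.

We first choose a plane along which to slice. Let $G$ be the manifold
of pairs $(x,\Lambda)$, where $\Lambda$ is a $(q+1)$-plane in $\P^n$
and $x\in\Lambda$. Call a pair bad for $Z$ in either of the following
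cases:
\begin{enumerate}
\item[(a)] $x$ is a smooth point of $|Z|$ and $\Lambda$ is not
transverse to $|Z|$ at $x$;
\item[(b)] $x$ is a singular point of $|Z|$ and $\Lambda$ is not good
for one of the finitely many effective cycles $Z'\leq Z$.
\end{enumerate}
We claim that the bad pairs have complex codimension at least $q+2$ in
$G$. In case (a), lying on $|Z|$ imposes $q$ conditions on $x$, and
the failure of transversality imposes two more on $\Lambda$. In case
(b), let $\Sigma$ be a component of the singular locus. The pairs with
$x\in\Sigma$ form an irreducible variety of codimension
$n-\dim\Sigma\geq q+1$. If the codimension is $q+1$, then
$\dim\Sigma=k-1$ and every $\Lambda$ meets $\Sigma$. By Lemma
\ref{semicontinuous} a general pair in this variety is then not bad.
This proves the claim.

The triples $(t,x,\Lambda)$ with $(x,\Lambda)$ bad for $Z_t$ therefore
form a semialgebraic set of real dimension at most
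$$(2q+3)+\dim_{\R}G-(2q+4)<\dim_{\R}G.$$
So we can fix a pair $(x,\Lambda)$ with $x\in O$ which is not bad for
any $Z_t$. Every $Z_t$ meets $\Lambda$ properly near $x$. By Lemmas
\ref{slice} and \ref{wu}, it suffices to parametrize the family
$C_t=Z_t\cdot\Lambda$ in a small ball about $x$. We do this first for
$t$ near a given $t_0$. If $x\notin|Z_{t_0}|$ the cycles are zero near
$x$ and there is nothing to do.

Suppose that $x$ is a smooth point of $|Z_{t_0}|$. The reduced cycle
$|Z'_\xi|$ depends continuously on $\xi$. Indeed, if $\xi_j\to\xi$,
any limit of the reduced cycles $|Z'_{\xi_j}|$ has support $|Z'_\xi|$
and degree $r(Z'_\xi)$, so it is reduced. By transversality there is a
polydisc $B^k\times B^q\subset O$ about $x$ in which $|Z_{t_0}|$ is
the graph of a map from $B^k$ to a compact subset of $B^q$, and
$\Lambda$ is the inverse image of a line in $B^k$. For $t$ near $t_0$,
the set $|Z_t|$ is also a one-sheeted covering of $B^k$ in this
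polydisc. So $Z_t$ is a fixed multiple of a graph which varies
continuously with $t$. Restricting these graphs to the line
parametrizes $C_t$.

Suppose that $x$ is a singular point of $|Z_{t_0}|$. Let $\xi_0$ lie
over $t_0$. Then $\Lambda$ is good for $Z'_{\xi_0}$. For $\xi$ near
$\xi_0$, the plane $\Lambda$ meets $Z'_\xi$ properly and
$$b(Z'_{\xi_0})=b(Z'_{\xi_0}\cdot\Lambda)\leq b(Z'_\xi\cdot\Lambda)
\leq b(Z'_\xi)=b(Z'_{\xi_0}).$$
The same holds for $r$. Since $S$ is compact, $\Lambda$ is good for
$Z'_\xi$ for all $\xi$ over some neighborhood $T_0$ of $t_0$. In
particular $r(Z'_\xi\cdot\Lambda)$ and $b(Z'_\xi\cdot\Lambda)$ are
locally constant there. By Lemma \ref{normalization}, the
normalization of $Z'_\xi\cdot\Lambda$ varies continuously with $\xi$.
Every convergent sequence in $T_0$ has a subsequence which lifts to a
convergent sequence in $S$. Hence over $O\cap\Lambda$ the
normalization of $C_t$, with its multiplicities, varies continuously
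with $t\in T_0$.

Choose a small ball $U_0$ about $x$ in $\Lambda$ whose boundary is
transverse to $C_{t_0}$ and over which the normalization of $C_{t_0}$
is a disjoint union of discs. The same then holds for $t$ near $t_0$.
On each disc for $t_0$ choose a point over a smooth point of
$|C_{t_0}|$, and an affine function $h$ on $\Lambda$ which has a
simple zero there. On the corresponding disc for $t$, the function $h$
has a unique nearby zero. Take the Riemann map of this disc which
sends $0$ to this zero and for which the derivative of $h$ at $0$ is
positive. These normalized Riemann maps depend continuously on $t$,
and they parametrize $C_t$ in any smaller concentric ball.

Now cover $T$ by finitely many such neighborhoods, and take a ball $U$
about $x$ which is small enough for all of them. Let $E$ be the union
over $t\in T$ of the normalizations of $|C_t|\cap U$. The local
parametrizations give charts on $E$. A transition map is biholomorphic
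on each fiber and commutes with the maps to $U$. It is continuous in
$t$, because by Montel's theorem its restrictions to a small disc form
a normal family, and every limit is a lifting to the normalization,
which is unique. So $E$ is a parametrization of the family $C_t$ in
$U$.
\end{proof}

\begin{theorem}\label{nilpotence}
Suppose that $q\geq 2$ and $d\geq 1$. There is a constant $A$,
depending only on $n$, such that $(Sq^3\iota)^M=0$ in $H^*(\Ch_d)$
whenever
$$M\geq\frac{d(d+1)}{2}\qquad\mbox{ or }\qquad
M\geq A\,d^{\frac{2n}{n+q-1}}.$$
\end{theorem}

\begin{proof}
Fix an integer $K$ and a number $\rho\geq 0$. Let $\mathcal A$ be the
set of triples $\xi=(Z',Z'',W)$ of effective cycles, possibly zero,
such that
$$Z'+Z''\in\Ch_d,\quad f(Z')\leq K,\quad \dim W=k+1,\quad
\deg W\leq\rho,\quad |Z''|\subset|W|.$$
By Lemma \ref{semicontinuous} it is a compact semialgebraic set.
Assume that the map $\mathcal A\to\Ch_d$, $\xi\mapsto Z'+Z''$, is
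surjective. Take points $x_1,x_2,\dots$ as in Lemma \ref{points}, and
let $J$ be the largest number of them which lie on one of the $|W|$.

Given $\xi$, list in increasing order the indices $i$ for which
$x_i\notin|W|$. Define $\psi(\xi)$ to be the term of this list in
position $K+1-f(Z')$. Then $\psi$ is a semialgebraic function and
$$1\leq\psi\leq K+1+J.$$
Let $\xi$ be close to $\xi_0=(Z'_0,Z''_0,W_0)$. Then
$f(Z')\geq f(Z'_0)$, and each $x_i$ with $i\leq K+1+J$ which is not on
$|W_0|$ is not on $|W|$. Therefore
\begin{equation}\label{usc}
\psi(\xi)\leq\psi(\xi_0),\quad
\mbox{ with equality only if } f(Z')=f(Z'_0).
\end{equation}

Let $Y_i$ be the set of $Z\in\Ch_d$ such that the maximum of $\psi$ on
the triples over $Z$ is $i$. Let $S_i$ be the set of triples over
$Y_i$ with $\psi=i$. It is the part over $Y_i$ of the set
$\{\psi\geq i\}$, which is compact by (\ref{usc}). So $S_i\to Y_i$ is
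proper and surjective. By (\ref{usc}) again, $f(Z')$ is locally
constant on $S_i$. By the definition of $\psi$ we have
$x_i\notin|Z''|$ on $S_i$. Proposition \ref{vanishing} now shows that
$Sq^3\iota$ vanishes on $Y_i$.

A semialgebraic subset is a deformation retract of an open
neighborhood, so $Sq^3\iota$ vanishes on an open set $N_i\supset Y_i$
and comes from $H^*(\Ch_d,N_i)$. The sets $N_i$ cover $\Ch_d$. Taking
the relative cup product we get
$$(Sq^3\iota)^{\max\psi}=0.$$

For the first bound take $\rho=0$ and $K=d(d+1)/2$. Then $Z'=Z$, $J=0$
and $f(Z')\geq 1$, so $\psi\leq K$. For the second bound take
$\rho=d^{2(q-1)/(n+q-1)}$. By Corollary \ref{split} and Lemma
\ref{points}, the map $\mathcal A\to\Ch_d$ is surjective for some $K$
with
$$K\lesssim d^2/\rho=d^{\frac{2n}{n+q-1}},\qquad\mbox{ and }\qquad
J\lesssim\rho^{\frac{n}{q-1}}=d^{\frac{2n}{n+q-1}}.$$
This completes the proof.
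\end{proof}

By Proposition \ref{injective} these powers are not zero on
$\Ch_\infty$. Since homology and cohomology are dual, we obtain the
following bounds for the stable range.

\begin{corollary}\label{range}
If $q\geq 2$, then
$$s(d)<(2q+3)\frac{d(d+1)}{2}\qquad\mbox{ and }\qquad
s(d)\lesssim d^{\frac{2n}{n+q-1}}.$$
\end{corollary}

\section{Integral cycles of small mass}
To compare Chow varieties with arbitrary families we need upper bounds
for minimax volumes. For mod 2 cycles Guth obtains them by bending
parallel planes into the skeleton of a lattice, where they cancel (see
\cite[Section 5]{Gu}). We use his bending. Integral cycles do not
cancel, and we subtract the boundary of a rounded real chain instead.
We write $\M$ for the mass.

\begin{definition}
For a nonzero class $\alpha\in H^*(\Cy(l,N))$, let $\V(\alpha)$ be the
infimum of $\sup_t\M(F(t))$ over all maps $F$ from finite complexes to
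$\Cy(l,N)$ with $F^*\alpha\neq 0$.
\end{definition}

\begin{proposition}\label{flat}
Let $1\leq l<N$ and $m=N-l$. Every nonzero class
$\alpha\in H^D(\Cy(l,N))$ with $D\geq 1$ satisfies
$\V(\alpha)\lesssim D^{m/N}$.
\end{proposition}

\begin{proof}
The inclusion $SP^D(S^m)\subset SP^\infty(S^m)$ is surjective on
homology up to dimension $D$ (see \cite{N}). So it suffices to deform
the standard map on $SP^D(S^m)$ into cycles of mass
$\lesssim D^{m/N}$. Let $e=\lceil D^{1/N}\rceil$. We work in the cube
$I=[0,e]^N$, divided into unit cubes, and all chains are taken
relative to $\partial I$. We will reach cycles of mass $\lesssim D$.
Restricting to the inscribed ball and rescaling then gives mass
$\lesssim De^{-l}\leq D^{m/N}$.

A wall is a hyperplane $\{y_i=h\}$ with $h\in\frac12+\Z$ and $0<h<e$.
A crossing is a set of $l$ walls in distinct directions. Fix a linear
map $\R^N\to\R^m$ whose kernel projects isomorphically to every
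coordinate $l$-plane. Let $P$ be a small general perturbation of it,
and put $L_p=P^{-1}(p)$. The walls of a crossing meet $L_p$ in exactly
one common point. For $l+1$ walls in distinct directions, the points
$p$ such that $L_p$ meets their intersection form a hyperplane in
$\R^m$. For a fixed set of $l+1$ directions these hyperplanes are
parallel, and they are distinct because $P$ is general.

Let $c$ be a large constant depending only on $N$. Call a crossing
irregular for $p$ if its point on $L_p$ is within $c\epsilon$ of
another wall, and regular otherwise. If $\epsilon$ is small enough,
the separation of the parallel hyperplanes shows that for every $p$ at
most $(l+1)\binom{N}{l+1}$ crossings are irregular.

Let $\phi_\epsilon:\R\to[0,e]$ be the continuous function which rises
linearly from $h-\frac12$ to $h+\frac12$ on each interval
$[h-\epsilon,h+\epsilon]$ and is locally constant elsewhere. Applying
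it to all coordinates gives $\Phi_\epsilon:\R^N\to I$, whose
restriction to $(I,\partial I)$ is homotopic to the identity. Put
$z_p=\Phi_{\epsilon*}L_p$, which is zero for $p$ near $\infty$. On
$L_p$ the map $\Phi_\epsilon$ has rank less than $l$, except on one
parallelepiped of diameter $\lesssim\epsilon$ for each crossing. The
image of each parallelepiped has mass $\lesssim 1$. For a regular
crossing it is an oriented $l$-face of the lattice, and this face
stays the same if we move $p$ slightly or decrease $\epsilon$.

Choose $p'$ close to $p$ such that $L_{p'}$ meets no intersection of
$l+1$ walls, and then choose $\epsilon'$ very small. The cycle
$\Phi_{\epsilon'*}L_{p'}$ is a sum of $l$-faces. Since $l<N$, it is
the boundary of a cubical $(l+1)$-chain $a_p$. Only the crossings
which are irregular for $p$ contribute to $z_{p''}-\partial a_p$ for
$p''$ near $p$, so this difference has mass $\lesssim 1$. Near
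$\infty$ we take the zero chain. A partition of unity on $S^m$ now
gives a real cubical $(l+1)$-chain $a(p)$, continuous in $p$, such
that
$$\M(z_p-\partial a(p))\lesssim 1\quad\mbox{ for all }p\in S^m.$$

For an $(l+1)$-face $\tau$ and $0\leq\lambda\leq 1$, let
$\tau^\lambda\subset\tau$ be the box obtained by shortening the first
side of $\tau$ to its initial segment of length $\lambda$. For a real
cubical chain $a=\sum a_\tau\tau$ define an integral chain
$$[a]=\sum_\tau\big(\lfloor a_\tau\rfloor\,\tau+
\tau^{a_\tau-\lfloor a_\tau\rfloor}\big).$$
It depends continuously on $a$ in the mass norm, so $\partial[a]$ is
continuous in the flat topology. Each face contributes a bounded
amount to $\partial[a]-\partial a$, and hence
$\M(\partial[a]-\partial a)\lesssim e^N$. For $0\leq u\leq 1$ put
$$F_u(p_1,\dots,p_D)=\sum_{j=1}^Dz_{p_j}
-\partial\Big[u\sum_{j=1}^Da(p_j)\Big].$$
This is a homotopy of maps on $SP^D(S^m)$. The map $F_0$ is homotopic
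to the standard map, and $F_1$ has mass $\lesssim D+e^N\lesssim D$.
\end{proof}

\section{Degree and volume}
\begin{definition}
For a nonzero class $\alpha\in H^*(\Cy(2k,2n))$, let $\D(\alpha)$ be
the least $d$ such that $\alpha$ is nonzero on $\Ch_d$. It is finite
by Proposition \ref{injective}.
\end{definition}

Theorem \ref{nilpotence} and Proposition \ref{flat} give at once the
following result.

\begin{corollary}\label{gap}
If $q\geq 2$ and $\alpha=(Sq^3\iota)^M$, then
$$\V(\alpha)\lesssim M^{\frac qn}\qquad\mbox{ and }\qquad
\D(\alpha)\gtrsim M^{\frac qn+\frac{k-1}{2n}}.$$
\end{corollary}

This disproves (\ref{question}) for $k,q\geq 2$. To include curves we
use another sequence of classes. For $\beta$ of dimension $j$ write
$Sq_1\beta=Sq^{j-1}\beta$. We need the following case of Guth's
Vanishing Lemma (see \cite{Gu}). Let $X$ be a simplicial complex, let
$\Omega\subset X\times S^1$ be open, and suppose that the pullback of
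$\beta\in H^*(X)$ vanishes on $\Omega$. Then $Sq_1\beta$ vanishes on
the open set
$$\Omega'=\{x\in X\mid (x,u)\in\Omega\mbox{ or }(x,-u)\in\Omega
\mbox{ for each }u\in S^1\}.$$

\begin{proposition}\label{tower}
Suppose that $q\geq 2$, and let $\theta_Q$ be obtained from $\iota$ by
applying $Sq_1$ $Q$ times. Then $\theta_Q\neq 0$,
$$\V(\theta_Q)\lesssim 2^{Q\frac{2q-1}{2n-1}}\qquad\mbox{ and }\qquad
\D(\theta_Q)\gtrsim 2^{Q\frac qn}.$$
\end{proposition}

\begin{proof}
For the upper bound we translate cycles as in \cite[Example 6]{Gu}.
The fundamental class $\iota'$ of $\Cy(2k,2n-1)$ has dimension
$2q-1\geq 3$, so none of its powers is zero. By Proposition
\ref{flat}, $(\iota')^{2^Q}$ is nonzero on a family over some complex
$X$ whose mass is $\lesssim 2^{Q(2q-1)/(2n-1)}$. Translating this
family across the $2n$-ball in the last real coordinate gives a family
over $X\times S^1$ with the same bound on the mass. On it
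$\iota=\iota'\times v$, where $v$ generates $H^1(S^1)$. The Cartan
formula gives $Sq_1(\beta\times v)=\beta^2\times v$. So
$\theta_Q=(\iota')^{2^Q}\times v\neq 0$ on this family.

For the lower bound, recall from Lemma \ref{points} that every
$Z\in\Ch_d$ lies on a hypersurface of degree $\lceil nd^{1/q}\rceil$.
These hypersurfaces form a space of real dimension
$R\lesssim d^{n/q}$. We will show that $\theta_Q$ vanishes on $\Ch_d$
if $2^Q\geq R$.

Call a set of $2^Q$ sequences in $(S^1)^Q$ a tree if each initial
segment of length less than $Q$ which occurs in it is continued in
exactly two ways, by a pair of antipodal points. The trees form a
semialgebraic family of dimension $2^Q-1$. Consider the real
polynomial maps $g:\R^{2Q}\to\C^n$ of degree at most $2^Q$. Their
values at the points of a tree can be prescribed freely. So the maps
which send a given tree into a given hypersurface have real
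codimension at least $2^{Q+1}$. Since $2^{Q+1}>2^Q-1+R$, some $g$
sends no tree into any of our hypersurfaces.

Let $\Omega_Q=\{(Z,u)\in\Ch_d\times(S^1)^Q\mid g(u)\notin|Z|\}$, and
define $\Omega_{j-1}=\Omega_j'\subset\Ch_d\times(S^1)^{j-1}$ by using
the last circle. By Lemma \ref{missing}, $\iota$ vanishes on
$\Omega_Q$. By the Vanishing Lemma, $\theta_Q$ vanishes on $\Omega_0$.
If some $Z$ were not in $\Omega_0$, unwinding the definition would
give a tree which $g$ sends into $|Z|$. This is impossible, so
$\Omega_0=\Ch_d$.
\end{proof}

\begin{theorem}\label{answer}
Suppose that $1\leq k<n$. The ratio $\D(\alpha)/\V(\alpha)$ is bounded
over all nonzero classes $\alpha\in H^*(\Cy(2k,2n))$ of positive
dimension if and only if $k=n-1$.
\end{theorem}

\begin{proof}
If $q\geq 2$, the ratio is unbounded by Proposition \ref{tower},
because
$$\frac qn-\frac{2q-1}{2n-1}=\frac{k}{n(2n-1)}>0.$$
The case $q=1$ is known (see \cite[Example 5]{Gu}). The nonzero
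classes are then the powers $\iota^M$, and $\iota$ restricts to the
hyperplane class of the projective space $\Ch_d$. So
$\D(\iota^M)\lesssim M^{1/n}$. Gromov's lower bound
\cite[Theorem 1]{Gu}, applied to the mod 2 reduction of a family,
gives $\V(\iota^M)\gtrsim M^{1/n}$.
\end{proof}

\begin{example}
For cycles of codimension two in $\P^n$, Lawson's bound and Corollary
\ref{range} give
$$2d\leq s(d)<\frac{7d(d+1)}{2}\qquad\mbox{ for every }n\geq 3,$$
while integral cycles of mass $\lesssim d$ detect all classes of
dimension up to $d^{n/2}$. For surfaces in $\P^4$ we have
$s(d)\lesssim d^{8/5}$. The class $(Sq^3\iota)^M$ is detected there by
integral cycles of mass $\lesssim M^{1/2}$, and by algebraic surfaces
only in degree $\gtrsim M^{5/8}$.
\end{example}

\end{document}
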